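\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\N}{\mathbb N}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\onto}{\twoheadrightarrow}
\newcommand*{\ling}[1]{#1_{\mathrm{lg}}}
\newcommand*{\torf}[1]{#1_{\mathrm{tf}}}

\begin{document}
\title{Torsion-free completions and extensions of dagger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the theorems of Meyer and Mukherjee on dagger
  completions and on extensions of dagger algebras.  The main step is that
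  completion preserves bornological torsion-freeness.  We deduce this from
  the universal property of the completion, applied to a single pushout.
  The same argument shows that completion preserves algebraic
  torsion-freeness, which they had left open.
\end{abstract}
\maketitle

\section{Introduction}

Let \(V\) be a complete discrete valuation ring with uniformiser~\(\pi\) and
fraction field~\(K\).  The weak completions of commutative \(V\)-algebras
used by Monsky and Washnitzer~\cite{MW} are described in~\cite{CCMT} as
bornological completions.  Building on this, Meyer and Mukherjee~\cite{MM}
introduce dagger algebras.  These are the bornological \(V\)-algebras that are
complete, satisfy a growth condition called semi-dagger, and are
bornologically torsion-free.  The theory in~\cite{MM} culminates in two
theorems.  First, dagger algebras are closed under extensions
\cite[Theorem~5.2]{MM}.  Secondly, any bornological algebra has a universal
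map to a dagger algebra, obtained by removing torsion, passing to the linear
growth bornology and completing \cite[Theorem~5.3]{MM}.  We prove both
theorems here in full generality.

The difficulty in the second theorem is to show that the completion
\(\overline M\) of a bornologically torsion-free module~\(M\) is again
bornologically torsion-free \cite[Theorem~4.6]{MM}.  The construction of
\(\overline M\) ends with a quotient by the closure of zero, which is hard to
control.  The proof in~\cite{MM} writes \(M\) as an inductive limit of
semi-normed modules and completes these.  It characterises the kernels of the
maps from these Banach modules to \(\overline M\) by a minimality property,
compares them with the kernels of the maps to the \(\pi\)-adic completions,
and deduces that they are \(K\)-vector spaces.  A lifting argument then
finishes the proof.  We know of no other proof in the literature.

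Our proof of this result, Theorem~\ref{the:completion}, does not look at the
construction of \(\overline M\) at all.  We push out the map
\(\pi\colon M\to M\) along \(M\to\overline M\) and get an embedding
\(\overline M\into P\).  The module~\(P\) is complete because multiplication
by~\(\pi\) maps it boundedly into \(\overline M\).  By the universal property
of the completion, the embedding factors through
\(\pi\colon\overline M\to\overline M\).  So the latter map is an embedding.
The argument also shows that completion preserves torsion-freeness in the
algebraic sense.  This settles a point left open in the introduction
of~\cite{MM}.

The closest earlier argument is due to Corti\~nas, Meyer and Mukherjee
\cite[Proposition~2.3.2]{CMM}.  They push out an extension along the
completion map of its kernel and use universal properties to identify the
result with the completion of the middle term.  They assume the quotient to
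be complete and bornologically torsion-free.  Our quotient is \(M/\pi M\), so
their result does not apply.  What we add is that the pushout is complete in
this case too, and that this yields the torsion-freeness of \(\overline M\).

We also simplify the two substantial steps in the extension theorem.  For
completeness, we cut down an extension to an exact sequence of bounded
submodules.  Then a standard argument about \(\pi\)-adic completeness (see
\cite[Section~2]{Pos}) replaces the corrections of Cauchy sequences
in~\cite{MM}.  For the semi-dagger property, we adjust the estimate
in~\cite{MM} so that it loses no power of~\(\pi\).  This removes the need for
spectral radius estimates.  The remaining steps are routine and essentially
those of \cite{CCMT,MM}.  We include them, so that the only result our proofs
take from elsewhere is the construction of completions in~\cite{CCMT}.

\section{Basic notions}
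\label{sec:basic}

A \emph{bornological module} is a \(V\)-module with a family of subsets,
called \emph{bounded}, which contains the finite subsets and is stable under
subsets, finite unions and \(V\)-linear spans.  A linear map is
\emph{bounded} if it preserves bounded subsets.  A bounded linear map is an
\emph{embedding} if it is injective and preimages of bounded subsets are
bounded.  In a submodule of~\(M\), a subset is bounded if it is so in~\(M\).
In a quotient of~\(M\), the bounded subsets are the images of those of~\(M\).

Up to isomorphism, an \emph{extension} \(M'\into M\onto M''\) consists of a
submodule \(M'\subseteq M\) and the quotient \(M''=M/M'\) with these
bornologies.  We always denote the quotient map by~\(q\).  Let
\(S\subseteq M\) and \(T''\subseteq M''\) be bounded submodules with
\(q(S)\subseteq T''\).  Then \(T''\) \emph{lifts} to a bounded submodule
\(T\supseteq S\) with \(q(T)=T''\): take the span of~\(S\) and a bounded set
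with image~\(T''\).

\subsection{Completeness}

Write \(\widehat T\defeq\varprojlim T/\pi^nT\) for a \(V\)-module~\(T\).  We
call~\(T\) \emph{\(\pi\)-adically separated} if \(T\to\widehat T\) is
injective, and \emph{\(\pi\)-adically complete} if it is bijective.  A
bornological module is \emph{separated} if its bounded submodules are
\(\pi\)-adically separated.  It is \emph{complete} if each bounded subset
lies in a bounded, \(\pi\)-adically complete submodule.  These are the notions
used in~\cite{MM}; see \cite[Proposition~2.8]{CCMT} for their description
through sequences.

\begin{proposition}[{\cite[Theorem~2.3(4)]{MM}}]
  \label{pro:ext_complete}
  Let \(M'\into M\onto M''\) be an extension with complete \(M'\)
  and~\(M''\).  If \(M''\) is torsion-free or \(M\) is separated, then \(M\)
  is complete.
\end{proposition}

\begin{proof}
  Let \(S\subseteq M\) be a bounded submodule.  Choose a bounded,
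  \(\pi\)-adically complete submodule \(T''\supseteq q(S)\) of~\(M''\) and
  lift it to \(T\supseteq S\).  Choose a bounded, \(\pi\)-adically complete
  submodule \(T'\supseteq T\cap M'\) of~\(M'\).  Then \(U\defeq T+T'\) is
  bounded, contains~\(S\), and satisfies \(U\cap M'=T'\).  So there is an
  exact sequence
  \[
    0\to T'\to U\to T''\to 0.
  \]
  We show that \(U\to\widehat U\) is bijective.  Injectivity is clear if
  \(M\) is separated.  If \(M''\) is torsion-free, then
  \(T'\cap\pi^nU=\pi^nT'\).  Since \(\bigcap\pi^nU\) maps to zero in~\(T''\),
  it is then equal to \(\bigcap\pi^nT'=0\).

  For surjectivity, we use the operator \(D(y)_n\defeq y_n-\pi y_{n+1}\) on
  sequences, as in \cite[Section~2]{Pos}.  It is surjective on \((T')^\N\)
  and \((T'')^\N\), where \(y_n=\sum_{k\ge0}\pi^kx_{n+k}\) solves \(D(y)=x\).
  Hence it is surjective on~\(U^\N\).  Any element of \(\widehat U\) has the
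  form \(\sum_{k\ge0}\pi^kx_k\) with \(x\in U^\N\).  If \(D(y)=x\), then this
  element is the image of~\(y_0\) because
  \(y_0-\sum_{k<n}\pi^kx_k=\pi^ny_n\) for all~\(n\).
\end{proof}

\subsection{Completions}

A \emph{completion} of~\(M\) is a bounded linear map
\(\iota\colon M\to\overline M\) with complete target such that each bounded
linear map from~\(M\) to a complete module is \(g\circ\iota\) for exactly one
bounded linear map~\(g\).

\begin{proposition}[{\cite[Proposition~2.15]{CCMT}}]
  \label{pro:existence}
  Every bornological module~\(M\) has a completion.  It is the separated
  quotient of \(L\defeq\varinjlim\widehat S\), where \(S\) runs through the
  bounded submodules of~\(M\).
\end{proposition}

Here a subset of~\(L\) is bounded if it lies in the image of some
\(\widehat S\).  The \emph{separated quotient} is the quotient \(L/Z\) that is
separated and has the property that all bounded linear maps from~\(L\) to
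separated modules vanish on~\(Z\).  We need this description only to handle
products, in Lemma~\ref{lem:algebra_completion}.

\section{Semi-dagger algebras}
\label{sec:semi-dagger}

A \emph{bornological algebra} is a bornological module~\(A\) with an
associative bilinear multiplication for which products of bounded subsets are
bounded.  No unit is required.  For submodules \(S,T\subseteq A\), we write
\(ST\) for the span of the products~\(st\).  As in~\cite{CMM}, let
\[
  S^\diamond\defeq\sum_{n\ge0}\pi^nS^{n+1}.
\]
Since \(S^\diamond S^\diamond=\sum_{n\ge0}\pi^nS^{n+2}\), we have
\begin{equation}
  \label{eq:diamond}
  S^\diamond=S+\pi S^\diamond S^\diamond,\qquad
  S^\diamond S^\diamond\subseteq(S+S^2)^\diamond.
\end{equation}

\begin{definition}
  The algebra~\(A\) is \emph{semi-dagger} if \(S^\diamond\) is bounded for
  each bounded submodule~\(S\).
\end{definition}

Equivalently, each bounded subset lies in a bounded submodule~\(U\) with
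\(\pi U^2\subseteq U\).  Indeed, \(U=S^\diamond\) satisfies this inclusion
by~\eqref{eq:diamond}, and the inclusion implies \(U^\diamond=U\).

The definition in~\cite{MM} through the spectral radius asks instead that
\(\sum_{n\ge1}\pi^{\lceil n/j\rceil}S^n\) be bounded for all bounded~\(S\)
and all \(j\ge1\).  This is the same condition: the sum is contained in
\((S+\dotsb+S^j)^\diamond\), and for \(j=2\), adding~\(S\) to it gives a
module that contains~\(S^\diamond\).

The \emph{linear growth bornology} consists of the subsets of the
modules~\(S^\diamond\) for bounded submodules~\(S\).  By~\eqref{eq:diamond},
it makes \(A\) a semi-dagger bornological algebra, denoted~\(\ling A\).  A
bounded homomorphism~\(f\) from~\(A\) to a semi-dagger algebra stays bounded
on~\(\ling A\) because \(f(S^\diamond)=f(S)^\diamond\).

\begin{proposition}[{\cite[Theorem~3.7]{MM}}]
  \label{pro:ext_semi-dagger}
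  In an extension of bornological algebras \(A\into B\onto C\), the
  algebra~\(B\) is semi-dagger exactly when \(A\) and~\(C\) are semi-dagger.
\end{proposition}

\begin{proof}
  Subalgebras and quotients clearly inherit the semi-dagger property.
  Assume that \(A\) and~\(C\) have it, and let \(S\subseteq B\) be a bounded
  submodule.  Lift \(q(S)^\diamond\) to a bounded submodule
  \(T\supseteq S\), and put
  \[
    X\defeq T+\pi T^2,\qquad \Omega\defeq X\cap A,\qquad
    R\defeq(T\Omega)^\diamond,\qquad U\defeq X+R+XR.
  \]
  These are bounded because \(T\Omega\) is a bounded submodule of the
  semi-dagger ideal~\(A\).  We have \(q(X)=q(T)\) by~\eqref{eq:diamond}.
  Thus \(X=T+\Omega\), which gives \(\pi TX\subseteq X+\pi R\).  Using also
  \(T\subseteq X\) and \(\pi R^2\subseteq R\), we get
  \[
    \pi TU=\pi TX+\pi TR+(\pi TX)R
    \subseteq(X+\pi R)+XR+(XR+\pi R^2)\subseteq U.
  \]
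  Starting from \(T\subseteq U\), induction gives \(\pi^nT^{n+1}\subseteq U\)
  for all~\(n\).  So \(S^\diamond\subseteq U\).
\end{proof}

The next lemma is standard; for its last assertion, see
\cite[Lemma~3.1.12]{CCMT}.

\begin{lemma}
  \label{lem:algebra_completion}
  The completion of a bornological algebra~\(A\) is a bornological algebra,
  and \(\iota\colon A\to\overline A\) is universal among bounded homomorphisms
  to complete algebras.  The semi-dagger property passes from~\(A\)
  to~\(\overline A\).
\end{lemma}

\begin{proof}
  Write \(\overline A=L/Z\) as in Proposition~\ref{pro:existence}.  Bilinear
  maps of \(V\)-modules induce bilinear maps modulo~\(\pi^n\) and hence on
  \(\pi\)-adic completions, compatibly with composition.  The resulting maps
  \(\widehat S\times\widehat T\to\widehat{ST}\) make~\(L\) a bornological
  algebra.  For \(a\in L\), the maps \(L\to L/Z\) sending \(x\) to the class
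  of \(ax\) or~\(xa\) are bounded and so vanish on~\(Z\).  Thus \(Z\) is an
  ideal and \(\overline A\) is a bornological algebra.

  Let \(f\colon A\to B\) be a bounded homomorphism with complete~\(B\).  For a
  bounded submodule \(S\subseteq A\), choose bounded, \(\pi\)-adically
  complete submodules \(W\supseteq f(S)\) and \(W'\supseteq W^2\).  The
  bounded linear extension of~\(f\) to \(\overline A\) is given by the induced
  maps \(\widehat S\to\widehat W=W\).  It is multiplicative because the
  composites \(S\times S\to S^2\to W'\) and \(S\times S\to W\times W\to W'\)
  agree and so induce the same map on \(\widehat S\times\widehat S\).

  Let \(U\subseteq A\) be a bounded submodule with \(\pi U^2\subseteq U\).
  Completing the map \(U\times U\to U\), \((x,y)\mapsto\pi xy\), shows that
  the image~\(U_1\) of \(\widehat U\) in \(\overline A\) satisfies
  \(\pi U_1^2\subseteq U_1\).  If \(A\) is semi-dagger, then each bounded
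  subset of \(\overline A\) lies in such a~\(U_1\).
\end{proof}

\section{Bornological torsion-freeness}
\label{sec:tf}

For a subset~\(S\) of a bornological module~\(M\), let
\(\pi^{-k}S\defeq\{x\in M:\pi^kx\in S\}\).

\begin{definition}[{\cite[Definition~4.1]{MM}}]
  We call~\(M\) \emph{bornologically torsion-free} if it is torsion-free and
  \(\pi^{-1}S\) is bounded whenever \(S\) is.  In other words,
  \(\pi\colon M\to M\) is an embedding.
\end{definition}

We now come to the main step.  Its proof uses only the definitions of
completeness and of the completion.

\begin{theorem}
  \label{the:completion}
  The completion of a torsion-free bornological module is torsion-free.  The
  completion of a bornologically torsion-free module is bornologically
  torsion-free.
\end{theorem}

\begin{proof}
  Let \(M\) be a torsion-free bornological module.  Form the pushout
  \[
    \begin{tikzcd}
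      M \arrow[r,"\pi"] \arrow[d,"\iota"'] & M \arrow[d,"h"]\\
      \overline M \arrow[r,"j"'] & P
    \end{tikzcd}
    \qquad\qquad
    P\defeq\frac{\overline M\oplus M}{\{(\iota(m),-\pi m):m\in M\}},
  \]
  where \(j(x)=[x,0]\) and \(h(m)=[0,m]\), so that \(j\iota=\pi h\).  A subset
  of~\(P\) is bounded if it lies in \(j(T)+h(S)\) for bounded submodules
  \(T\subseteq\overline M\) and \(S\subseteq M\).  An equation
  \(j(x)=j(t)+h(s)\) means that \(x=t+\iota(m)\) and \(s=\pi m\) for some
  \(m\in M\).  Thus
  \begin{equation}
    \label{eq:preimage}
    j^{-1}\bigl(j(T)+h(S)\bigr)=T+\iota(\pi^{-1}S).
  \end{equation}
  For \(S=0\) and \(T=0\), this says that \(j\) is injective.

  We claim that \(P\) is complete.  Given \(S\) and~\(T\), enlarge~\(T\) so
  that it contains \(\iota(S)\) and is \(\pi\)-adically complete.  Let
  \(U\defeq j(T)+h(S)\).  Since \(\pi h(S)=j\iota(S)\subseteq j(T)\), we have
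  \[
    \pi^{n+1}U\subseteq\pi^nj(T)\subseteq\pi^nU
    \qquad\text{for all }n\ge0.
  \]
  So \(j(T)\) is open in the \(\pi\)-adic topology of~\(U\), and the induced
  topology on it is its own \(\pi\)-adic topology.  This is Hausdorff and
  complete because \(j(T)\cong T\).  Hence \(U\) is Hausdorff, and a Cauchy
  sequence in~\(U\) converges because it eventually stays in one coset
  of~\(j(T)\).  So \(U\) is \(\pi\)-adically complete, and the claim follows.

  The universal property now gives a bounded linear map
  \(g\colon\overline M\to P\) with \(g\iota=h\).  Then \(j\iota=\pi g\iota\),
  and the uniqueness in the universal property forces
  \[
    j(x)=g(\pi x)\qquad\text{for all }x\in\overline M.
  \]
  As \(j\) is injective, \(\overline M\) is torsion-free.  If
  \(Y\subseteq\overline M\) is bounded, then \(g(Y)\) is bounded and
  \(\pi^{-1}Y\subseteq j^{-1}(g(Y))\).  By~\eqref{eq:preimage}, this set is
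  bounded if \(M\) is bornologically torsion-free.
\end{proof}

Three elementary facts remain.  They are Proposition~4.4, Theorem~4.5 and
Proposition~4.11 in~\cite{MM}, and our proofs are close to the original ones.

Let \(\torf M\) be the image of~\(M\) in \(K\otimes_VM\) with the induced
bornology.  Explicitly, \(\torf M\) is the quotient of~\(M\) by its torsion
submodule, and \(X\subseteq\torf M\) is bounded if \(\pi^kX\) lies in the
image of~\(S\) for some \(k\in\N\) and some bounded \(S\subseteq M\).  If
\(A\) is a bornological algebra, then so is~\(\torf A\), because the torsion
submodule is an ideal and \(\pi^{k+l}XY=(\pi^kX)(\pi^lY)\).

\begin{lemma}
  \label{lem:tf}
  The map \(M\to\torf M\) is universal among bounded linear maps to
  bornologically torsion-free modules.  The same holds for algebras and
  bounded homomorphisms.
\end{lemma}

\begin{proof}
  The explicit description shows that \(\torf M\) is bornologically
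  torsion-free.  A bounded linear map~\(f\) from~\(M\) to a bornologically
  torsion-free module kills torsion, so it descends uniquely to~\(\torf M\).
  The induced map sends a set~\(X\) as above into the bounded set
  \(\pi^{-k}f(S)\).  It is multiplicative if \(f\) is.
\end{proof}

\begin{proposition}
  \label{pro:ext_tf}
  Bornologically torsion-free modules are closed under extensions.
\end{proposition}

\begin{proof}
  Let \(M'\into M\onto M''\) have bornologically torsion-free outer terms.
  If \(\pi x=0\) in~\(M\), then \(q(x)=0\), so \(x\in M'\) and \(x=0\).  Let
  \(S\subseteq M\) be a bounded submodule and \(X\defeq\pi^{-1}S\).  The
  submodule \(q(X)\subseteq\pi^{-1}q(S)\) is bounded, so it lifts to a bounded
  submodule~\(T\).  Then \(X\subseteq T+Y\) with \(Y\defeq(X+T)\cap M'\).
  Since \(\pi Y\subseteq(S+T)\cap M'\) is bounded in~\(M'\), so is~\(Y\).
  Hence \(X\) is bounded.
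\end{proof}

\begin{lemma}
  \label{lem:lg_tf}
  Bornological torsion-freeness passes from an algebra~\(A\) to~\(\ling A\).
\end{lemma}

\begin{proof}
  The underlying module does not change.  For a bounded submodule
  \(S\subseteq A\), \eqref{eq:diamond} gives
  \(\pi^{-1}(S^\diamond)\subseteq\pi^{-1}S+(S+S^2)^\diamond\), and both
  summands are bounded in~\(\ling A\).
\end{proof}

\section{Dagger algebras}
\label{sec:dagger}

\begin{definition}[{\cite[Definition~5.1]{MM}}]
  A bornological algebra is called a \emph{dagger algebra} if it is
  semi-dagger and its underlying bornological module is complete and
  bornologically torsion-free.
\end{definition}

\begin{theorem}[{\cite[Theorem~5.2]{MM}}]
  If the outer terms of an extension of bornological algebras
  \(A\into B\onto C\) are dagger algebras, then \(B\) is a dagger algebra.
\end{theorem}

\begin{proof}
  Since \(C\) is torsion-free, \(B\) is complete by
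  Proposition~\ref{pro:ext_complete}.  It is semi-dagger by
  Proposition~\ref{pro:ext_semi-dagger} and bornologically torsion-free by
  Proposition~\ref{pro:ext_tf}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{MM}}]
  For any bornological algebra~\(A\), the algebra
  \[
    A^\dagger\defeq\overline{\ling{(\torf A)}}
  \]
  is a dagger algebra, and each bounded homomorphism from~\(A\) to a dagger
  algebra~\(B\) is the composite of the canonical map \(A\to A^\dagger\) with
  a unique bounded homomorphism \(A^\dagger\to B\).  For bornologically
  torsion-free~\(A\), we have \(A^\dagger\cong\overline{\ling A}\).
\end{theorem}

\begin{proof}
  The algebra \(\ling{(\torf A)}\) is semi-dagger, and it is bornologically
  torsion-free by Lemmas \ref{lem:tf} and~\ref{lem:lg_tf}.  Its completion
  keeps these two properties by Lemma~\ref{lem:algebra_completion} and
  Theorem~\ref{the:completion}, and hence is a dagger algebra.  Bounded
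  homomorphisms to~\(B\) extend uniquely along each of the maps
  \[
    A\to\torf A\to\ling{(\torf A)}\to A^\dagger
  \]
  because \(B\) is, respectively, bornologically torsion-free, semi-dagger
  and complete.  The first map is an isomorphism if \(A\) is bornologically
  torsion-free.
\end{proof}

\end{document}
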